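# The order on circular permutations: a proof by one telescoping sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abram, Chapelier-Laget and Reutenauer defined a graded order on the $n$-cycles of $S_n$. They proved that it is isomorphic to the poset of admitted vectors and to an interval of the affine weak order, and that it is a semidistributive lattice. We give a short proof of this theorem from the definitions. The main step is a single telescoping sum. We use no theory of inversion sets, alcoves or Coxeter groups.

## 1. The theorem

Fix $n\ge3$. For $n\le2$ each poset below has one element.

**Circular permutations.** A *word* is an ordering $w=w_1\cdots w_n$ of $[n]=\{1,\dots,n\}$. Its class $(w)$ under rotation is a *circular permutation*, and $\mathcal C_n$ is the set of these classes. A *move* $\sigma\to\tau$ replaces two cyclically consecutive letters $p\,q$ with $p>q+1$ by $q\,p$. Write $\sigma\le\tau$ if a possibly empty sequence of moves leads from $\sigma$ to $\tau$.

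**Admitted vectors.** An integer vector $v=(v_{ij})_{1\le i<j\le n}$ is *admitted* if $v_{k,k+1}=0$ for all $k$ and

$$v_{ij}+v_{jk}\le v_{ik}\le v_{ij}+v_{jk}+1\qquad(i<j<k).\tag{1}$$

Let $\mathcal A_n$ be the set of admitted vectors, ordered coordinatewise. Write $e_{ij}$ for the unit vectors and $|v|=\sum_{i<j}v_{ij}$. The vectors $0$ and $t=(j-i-1)_{i<j}$ are admitted, and $|t|=\binom n3$. Taking $j=k-1$ in (1) shows inductively that $0\le v\le t$ for all $v\in\mathcal A_n$.

For $i,j\in[n]$, let $\gamma_{ij}(w)$ be $1$ if $j$ is strictly to the left of $i$ in $w$, and $0$ otherwise. Define

$$V_{ij}(w)=\sum_{i\le k<j}\gamma_{k,k+1}(w)-\gamma_{ij}(w)\qquad(i<j),$$

$$N(w)=|V(w)|=\sum_{k=1}^{n-1}k(n-k)\gamma_{k,k+1}(w)-\sum_{i<j}\gamma_{ij}(w).$$

**Affine permutations.** The group $\tilde S_n$ consists of the bijections $f$ of $\mathbb Z$ with $f(x+n)=f(x)+n$ and $\sum_{i=1}^nf(i)=\binom{n+1}2$. We identify $f$ with its window $[f(1),\dots,f(n)]$. The generator $s_k$, for $0\le k<n$, exchanges $k+mn$ and $k+1+mn$ for every $m\in\mathbb Z$. The length $\ell(f)$ is the least number of generators with product $f$. The *left weak order* is generated by the steps $f<s_kf$ with $\ell(s_kf)=\ell(f)+1$.

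Let $f_c\in\tilde S_n$ have window $f_c(i)=-\frac{n(n-3)}2+(i-1)(n-1)$. For an integer vector $v$, put

$$F(v)=[a_1,\dots,a_n],\qquad a_j=j+\sum_{i<j}v_{ij}-\sum_{i>j}v_{ji}.$$

**Theorem** (Abram, Chapelier-Laget and Reutenauer [1]).

**(A)** *The vector $V(w)$ depends only on $(w)$, and $V:\mathcal C_n\to\mathcal A_n$ is an isomorphism of posets. The covers in $\mathcal C_n$ are the moves. The poset is graded by $N$, with minimum $(12\cdots n)$ of rank $0$ and maximum $(n\cdots21)$ of rank $\binom n3$. The inverse of $V$ is determined as follows: if $w_1=1$ and $v=V(w)$, then, with $v_{11}=0$,*

$$\gamma_{ij}(w)=v_{1j}-v_{1i}-v_{ij}\qquad(i<j).\tag{2}$$

**(B)** *The map $F$ is a poset isomorphism from $\mathcal A_n$ onto the left weak order interval $[\mathrm{id},f_c]$, and $\ell(F(v))=|v|$.*

**(C)** *These posets are semidistributive lattices. That is, they are lattices in which $x\wedge y=x\wedge z$ implies $x\wedge(y\vee z)=x\wedge y$, and dually.*

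In the numbering of the arXiv version of [1], this comprises Corollary 2.1, Theorems 3.1, 4.1 and 6.1, and Corollary 6.2.

## 2. Earlier proofs and what is new

**The original proof.** In [1], the surjectivity in (A) comes from the characterization of inversion sets of permutations. A separate argument shows that $V^{-1}$ preserves order. It uses a Ptolemy-type relation, a two-stage extremal argument, a criterion for raising a coordinate, and a criterion for two letters to be adjacent. Part (B) takes six further lemmas, including the description of the affine weak order by inversion sets, imported from [4, 8]. Semidistributivity is imported from a theorem of Reading and Speyer on Coxeter groups [10].

**The geometric route.** Chapelier-Laget [5, 7] treats admitted vectors and their lattice structure in all affine types, starting from Shi's characterization of alcoves [11]. In [6] he obtains the bijection with $n$-cycles from a group action. Billey, Chau and Liu [3] recently gave a related triangle characterization of affine inversion graphs, deduced from a theorem of Papi.

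**What is new.** The contribution is the proof, which to my knowledge is new. It makes three simplifications.

1. We rewrite (1) as one triangle inequality and sum it along the cycle. This proves at once that $V$ is onto and that $V^{-1}$ preserves order.
2. We obtain (B) by lifting chains and counting their steps, with no description of the weak order beyond its definition.
3. We read semidistributivity directly from the formula for the join.

**Borrowed ideas.** The maps $V$ and $F$ are those of [1]. So is the join formula, in recursive form; it is an analogue of the classical transitive closure of inversion sets. The floor coordinates in Section 4 are Shi's alcove coordinates (see [4, 8, 11]). Encoding alcoves by cyclic orders is standard [2, 9], and the rule $v\mapsto-1-v$ for reversing a root appears in [5, 6].

Our lemma is modelled on the familiar fact that two distinct alcoves are separated by a wall of the first. The saving comes from proving it for a target vector that is not yet known to come from an alcove or a permutation.

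None of the cited results is used below.

## 3. Proof of (A)

### One inequality instead of two

Extend every vector to an $n\times n$ matrix by

$$v_{ii}=0,\qquad v_{ij}+v_{ji}=-1\quad(i\ne j).\tag{3}$$

Sums and comparisons of vectors, the symbol $|v|$ and the word *coordinate* still refer only to the entries with $i<j$. Condition (1) is now equivalent to

$$v_{ij}+v_{jk}\le v_{ik}\qquad\text{for all }i,j,k\in[n].\tag{4}$$

Indeed, (4) is automatic when two indices coincide. For distinct indices it reads $v_{ij}+v_{jk}+v_{ki}\le-1$, and the two cyclic orientations of a triple give the two inequalities in (1).

### The map $V$

For a word $w$ and $h\in\mathbb Z^n$, define

$$M_{ij}(w,h)=h_j-h_i-\gamma_{ij}(w)\qquad(i,j\in[n]).$$

This matrix satisfies (3). It satisfies (4) because $\gamma_{ik}\le\gamma_{ij}+\gamma_{jk}$. Its entry $(k,k+1)$ vanishes exactly when $h_{k+1}-h_k=\gamma_{k,k+1}(w)$. Hence:

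$$V(w)\text{ is the unique matrix of the form }M(w,h)\text{ that vanishes at every }(k,k+1).\tag{5}$$

In particular, $V(w)$ is admitted.

Moving the first letter $p$ of $w$ to the end, while lowering $h_p$ by $1$, leaves $M(w,h)$ unchanged. So $V(w)$ depends only on $(w)$.

If $w_1=1$ and $v=V(w)=M(w,h)$, then $v_{1j}=h_j-h_1$ for all $j$. This gives (2), so $V$ is injective on $\mathcal C_n$.

Finally, let $\sigma\to\tau$ replace $p\,q$ by $q\,p$, and represent $\sigma$ by a word beginning with $p\,q$. Among the $\gamma_{ij}$ with $i<j$, only $\gamma_{qp}$ changes, from $1$ to $0$. Since $p\neq q+1$,

$$V(\tau)=V(\sigma)+e_{qp}.\tag{6}$$

### The telescoping sum

**Lemma.** *If $\sigma\in\mathcal C_n$, $v\in\mathcal A_n$ and $V(\sigma)<v$, then there is a move $\sigma\to\tau$ with $V(\tau)\le v$.*

*Proof.* Put $u=V(\sigma)$ and choose $i<j$ with $u_{ij}<v_{ij}$. By (3), $u_{ji}>v_{ji}$. Write $\sigma=(w)$ with $w_1=j$, and let $w_m=i$. By (5) there is an $h$ such that $u_{ab}=h_b-h_a$ whenever $a$ precedes $b$ in $w$. Telescoping and (4) give

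$$\sum_{l=1}^{m-1}u_{w_lw_{l+1}}\;=\;u_{ji}\;>\;v_{ji}\;\ge\;\sum_{l=1}^{m-1}v_{w_lw_{l+1}}.$$

So $u_{pq}>v_{pq}$ for some consecutive letters $p\,q$ of $w$. We cannot have $p<q$, because $u\le v$. We cannot have $p=q+1$, because both entries would be $-1$. Thus $p>q+1$, and exchanging these letters is a move $\sigma\to\tau$. By (3), $u_{qp}<v_{qp}$, so $V(\tau)=u+e_{qp}\le v$. ∎

### Conclusion

By (6), each move raises $N$ by $1$. Hence $\le$ is a partial order on $\mathcal C_n$, its covers are the moves, and $V$ preserves order.

Suppose $V(\sigma)\le v\in\mathcal A_n$. Applying the Lemma $|v|-N(\sigma)$ times gives some $\tau\ge\sigma$ with $V(\tau)=v$. Since $V(12\cdots n)=0$, this shows that $V$ is onto. Since $V$ is injective, it also shows that $V^{-1}$ preserves order. The extreme elements and their ranks are given by $V(12\cdots n)=0$ and $V(n\cdots21)=t$. This proves (A). ∎

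## 4. Proof of (B)

For $f\in\tilde S_n$, put

$$K_{ij}(f)=\left\lfloor\frac{f(j)-f(i)}n\right\rfloor\qquad(i,j\in[n]).$$

As vectors, $K(\mathrm{id})=0$ and $K(f_c)=t$. Write $f(i)=\rho_i+nh_i$ with $\rho_i\in[n]$. The $\rho_i$ are distinct, so $\sum_ih_i=0$. Let $w_f$ be the word with the letter $i$ in position $\rho_i$. Then

$$K(f)=M(w_f,h).$$

We record three facts.

**(i)** *If $K(f)$ vanishes at every $(k,k+1)$, then $K(f)=V(w_f)\in\mathcal A_n$.* This is (5).

**(ii)** *$F(K(f))=f$.* By (3), the $j$th entry of $F(v)$ is $n+\sum_{i=1}^nv_{ij}$. For $v=M(w_f,h)$ this equals $n+nh_j-(n-\rho_j)=f(j)$.

**(iii)** *Let $p,q$ be the letters in positions $k,k+1$ (mod $n$) of $w_f$. Then $K(s_kf)$ equals $K(f)+e_{qp}$ if $q<p$, and $K(f)-e_{pq}$ if $p<q$.* Indeed, $s_k$ adds $1$ to $f(p)$, subtracts $1$ from $f(q)$, and fixes the rest of the window. So $f(p)-f(q)$ passes from $mn-1$ to $mn+1$ for some integer $m$. For any other pair of distinct letters, the difference changes by at most $1$ and is not a multiple of $n$ before or after. Its floor coordinate is therefore unchanged.

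By (iii), $\ell(f)\ge|K(f)|$ for all $f$.

**From vectors to the interval.** Let $u\le v$ in $\mathcal A_n$. By (A), there is a sequence of moves $\sigma_0\to\cdots\to\sigma_L$ whose vectors run from $0$ through $u$ and $v$ to $t$. We lift it to $\tilde S_n$, starting from $f_0=\mathrm{id}$.

Suppose $K(f_m)=V(\sigma_m)$ with $m<L$. Then $(w_{f_m})=\sigma_m$, by (i) and the injectivity of $V$. By (iii) and (6), some $f_{m+1}=s_kf_m$ satisfies $K(f_{m+1})=V(\sigma_{m+1})$.

For every $m$ we have $m=|K(f_m)|\le\ell(f_m)\le m$. So $f_0<\cdots<f_L$ in the weak order. By (ii), $f_m=F(V(\sigma_m))$ and $f_L=F(t)=f_c$. Therefore

$$\mathrm{id}\le F(u)\le F(v)\le f_c,\qquad K(F(v))=v,\qquad\ell(F(v))=|v|.$$

**From the interval to vectors.** Let $f\le g$ in $[\mathrm{id},f_c]$. Take a chain of weak order steps from $\mathrm{id}$ through $f$ and $g$ to $f_c$. It has $\ell(f_c)=|t|$ steps, and along it $|K|$ goes from $0$ to $|t|$. By (iii), every step must raise a coordinate of $K$. Hence

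$$0\le K(f)\le K(g)\le t.$$

Since $t_{k,k+1}=0$, fact (i) shows that $K(f)$ and $K(g)$ are admitted.

Together with (ii), this shows that $F$ and $K$ are mutually inverse order-preserving maps between $\mathcal A_n$ and $[\mathrm{id},f_c]$. ∎

## 5. Proof of (C)

Since $t_{ik}=t_{ij}+t_{jk}+1$ for $i<j<k$, the map $v\mapsto t-v$ is an order-reversing involution of $\mathcal A_n$. It therefore suffices to construct joins and to prove one semidistributive law.

**Joins.** Let $y,z\in\mathcal A_n$. Give a step $a<b$ the weight $\max(y_{ab},z_{ab})$. For $i<j$, let $J_{ij}$ be the largest total weight of an increasing path $i=i_0<\cdots<i_m=j$.

Clearly $J_{k,k+1}=0$. Let $i<j<k$. Concatenating paths gives $J_{ij}+J_{jk}\le J_{ik}$. If a path from $i$ to $k$ misses $j$, then inserting $j$ lowers its weight by at most $1$, by the right inequality of (1) for $y$ and $z$. So $J_{ik}\le J_{ij}+J_{jk}+1$, and $J$ is admitted.

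One-step paths give $J\ge y,z$. By the left inequality of (1), every admitted upper bound of $y$ and $z$ is at least $J$. Thus $J=y\vee z$.

**Semidistributivity.** Let $u=x\wedge y=x\wedge z$, and suppose for a contradiction that $u<x\wedge J$. By (A) and (6), there is an admitted vector $u'=u+e_{ij}\le x\wedge J$.

Since $u'\le x$ and $u'\not\le x\wedge y$, we have $u'\not\le y$. As $u\le y$, this forces $y_{ij}=u_{ij}$. Since $u$ and $u'$ both satisfy (1), we also have $u_{ij}=u_{ib}+u_{bj}$ for $i\le b\le j$. So for $i\le a<b\le j$, inequality (4) gives

$$y_{ab}\;\le\;y_{ij}-y_{ia}-y_{bj}\;\le\;u_{ij}-u_{ia}-u_{bj}\;=\;u_{ib}-u_{ia}.$$

The same bound holds for $z_{ab}$. Along any increasing path from $i$ to $j$, these bounds sum to $u_{ij}$. Hence $J_{ij}\le u_{ij}$, contradicting $u'\le J$. ∎
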